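\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\sG{\mathsf{G}}
\def\sT{\mathsf{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{The Real Groups Construction of the Tame Local Langlands Correspondence over Small Residue Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we decide for every $p$-adic field $F$ whether the DeBacker--Reeder $L$-packets of $PGSp(4,F)$ are determined by the analogue of Harish-Chandra's character formula proposed by Adrian and Lansky. They are, with exactly four exceptions, which occur when the residue field has $5$, $7$ or $9$ elements. For odd orthogonal, symplectic and unramified unitary groups, of any rank and over any residue field, we prove that the formula determines the packet under a condition on the parameter that is optimal up to an absolute constant.
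\end{abstract}

\section{Introduction}

In this paper, we remove the restriction on the residue field from the construction of the tame local Langlands correspondence for $PGSp(4,F)$ given by Adrian and Lansky \cite{AL}, and we extend the construction to three families of classical groups. Here $F$ is a finite extension of $\Q_p$ whose residue field has $q$ elements. The prime $p$ is arbitrary.

We begin by describing the construction, which continues \cite{Adrian}. Let $\phi$ be a tame regular semisimple elliptic Langlands parameter (TRSELP) for an unramified group. Each member of the $L$-packet attached to $\phi$ by DeBacker and Reeder \cite{DR} is a depth-zero supercuspidal representation of a pure inner form $G(F)$, built from an elliptic maximal torus $T\subset G$. Let $E$ be the splitting field of $T$ and $\Gamma=\Gal(E/F)$. Following Gross, one obtains from $\phi$ a character $\chi$ of the coinvariants $T(E)_\Gamma$. For the groups that we consider, the norm $N:T(E)_\Gamma\to T(F)$ is surjective. In imitation of Harish-Chandra's formula for real groups, put
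\begin{equation}\label{formula}
\Theta_\chi(\gamma)=\epsilon_G\,\frac{\sum_{w\in W_T}\chi(w\tilde\gamma)}{\eta\big(\prod_{\alpha>0}(1-\alpha^{-1}(\gamma))\big)\,\eta_\rho(\tilde\gamma)},\qquad N(\tilde\gamma)=\gamma .
\end{equation}
Here $W_T=N(G,T)(F)/T(F)$, $\epsilon_G$ is a sign, $\eta$ is an unramified character of $E^*$, and $\eta_\rho$ is a square root of $\eta\circ2\rho\circ N$ (see \S\ref{sec:formula}). Write $T(F)_{0,s}$ for the set of strongly regular topologically semisimple elements of $T(F)$, and $Z$ for the center of $G$. In depth zero, Conjecture 1.1 of \cite{AL} takes the following form.

\begin{conjecture}\label{conj}
For each member $\pi$ of the $L$-packet of $\phi$, the character of $\pi$ equals $\Theta_\chi$ on $Z(F)T(F)_{0,s}$, and $\pi$ is the only depth-zero supercuspidal representation of $G(F)$ with this property.
\end{conjecture}

The restriction to depth zero is needed because positive-depth data cannot be detected on $T(F)_{0,s}$; see \cite[\S9]{CO1}. To allow all depths one thickens this set by the pro-$p$ radical $T(F)^+$ of $T(F)$. We say that the conjecture holds \emph{strongly} for $\pi$ if, among \emph{all} irreducible smooth representations of $G(F)$, it is the only one of depth zero with character $\Theta_\chi$ on $T(F)_{0,s}$, and the only one of any depth with character $\Theta_\chi$ on $T(F)_{0,s}T(F)^+$.

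Adrian and Lansky treat $PGSp(4,F)$ for $p>46$, and prove uniqueness among the representations of \cite{DR}. The formula itself is now well understood, through the work of Adrian and Roe \cite{AR} and Kaletha \cite{Kal,KalCover}. The difficulty lies in uniqueness. Extending a theorem of Henniart \cite{Henniart} for $GL(n)$, Chan and Oi \cite{CO1,CO2} proved that regular supercuspidal representations of tame groups, of any depth, are determined among supercuspidal representations by their characters on very regular elements. Lusztig \cite{Lus20} has related results for finite groups. The theorem of \cite{CO2} assumes that $p$ does not divide the order of the Weyl group, and that the proportion of elements of the torus that are not very regular is less than $1/(2|W'|)$, where $W'$ is the relevant rational Weyl group. A version for parahoric subgroups, valid for all $p$ under the same kind of inequality, is in \cite{CO3}, together with a study of small $q$ for $G_2$. Our first theorem settles the case of $PGSp(4,F)$ completely.

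\begin{theorem}\label{thmA}
Let $\phi$ be a TRSELP for $PGSp(4,F)$. Conjecture \ref{conj} holds for $\phi$ unless $q\in\{5,7,9\}$ and a generator of $\phi(I_F)\subset Sp(4,\C)$ has eigenvalues $\pm\zeta^{\pm1}$ with $\zeta^{q+1}=1$.

There are four such parameters: one for $q=5$, one for $q=7$, and two for $q=9$. Each of their packets has two members on the split form and two on the non-split form. The members for which the conjecture fails are all four if $q=5$, the two on the non-split form if $q=7$, and the two on the split form if $q=9$.

If $q=8$ or $q\geq 11$, the conjecture holds strongly for every $\phi$.
\end{theorem}

Since $PGSp(4)=SO(5)$, we next consider $SO(2n+1)$, and with it $Sp(2n)$ and the unramified group $U(n)$. Frobenius acts on the cocharacter lattice $\Z^n$ of $T$ by a signed permutation. Let $n_k$ be the number of its cycles of length $k$. For $SO(2n+1)$, this is the number of irreducible summands of $\phi$ of dimension $2k$. Such a cycle contributes a cyclic group of order $q^k+1$ to the reduction of $T$. Let $N_k$ be the number of free Frobenius orbits in this cyclic group, and let $\nu_k\leq 2q^{k/3}$ be the number of elements outside these orbits (see \S\ref{sec:tori}). Parameters with prescribed $n_k$ exist if and only if $n_k\leq N_k$ for all $k$. As $q^k\to\infty$, we have $N_k\sim q^k/2k$, or $N_k\sim q^k/k$ in the unitary case.

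\begin{theorem}\label{thmB}
Let $\phi$ be a TRSELP for $SO(2n+1)$, $Sp(2n)$ or $U(n)$. Suppose that for each $k$ with $n_k>0$, at least one of the following holds:
\[
\text{\rm(a)}\quad q^k+1>4k\nu_k+48k^2(n_k-1),\qquad\qquad \text{\rm(b)}\quad q^k\geq 25600\,k\,n_k .
\]
Then Conjecture \ref{conj} holds strongly for $\phi$.
\end{theorem}

The theorem places no lower bound on $q$, and it applies for $q=2$ in arbitrarily large rank. If $n_k=1$, then (a) holds as soon as $q\geq8$ or $k\geq7$ (Remark \ref{multone}). So for $q\geq8$ it covers, in every rank, all parameters of $SO(2n+1)$ whose summands have distinct dimensions. By comparison, if $T$ is an orthogonal or symplectic torus attached to a hyperspecial vertex and $n_1>0$, the inequality of Chan and Oi forces $q+1>2\prod_k(2k)^{n_k}n_k!$.

Condition (b) differs from the necessary condition $n_k\leq N_k$ only by an absolute constant, which we have not tried to optimize. The necessary condition is not sufficient.

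\begin{theorem}\label{thmC}
Let $q$ be odd and $q^k>3$. Then Conjecture \ref{conj} fails for the TRSELP of $SO(2kN_k+1)$ with $n_k=N_k$. In particular, it fails for some group over every $p$-adic field with $p$ odd.
\end{theorem}

Outside $PGSp(4)$, we do not locate the exact threshold between Theorems \ref{thmB} and \ref{thmC}. Our counterexamples concern the set $T(F)_{0,s}$ prescribed by the conjecture, which can be smaller than the very regular locus of \cite{CO2}.

In the range of Theorem \ref{thmB}, the regular elements may be a very small proportion of the torus, so we cannot argue by comparing inner products. We observe instead that $\Theta_\chi$ is a product of permanents, and we encode it as a product of linear forms in an algebra of squarefree polynomials. The character of a competing representation lies in an ideal having one generator for each cycle length. We show that $\Theta_\chi$ does not.

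The paper is arranged as follows. In \S\ref{sec:review} we recall the packets of \cite{DR}, and in \S\ref{sec:tori} we study the tori and their characters. In \S\ref{sec:formula} we evaluate \eqref{formula}, as well as the character of an arbitrary depth-zero representation. The algebra is developed in \S\ref{sec:forms}. Theorems \ref{thmB} and \ref{thmC} are proved in \S\ref{sec:unique}, and Theorem \ref{thmA} in \S\ref{sec:pgsp}.

\section{Notation}

Let $I_F$ be the inertia group, $\Phi$ a Frobenius element, and $\mathfrak o_E$ the ring of integers of an extension $E$ of $F$. From now on $G$ is a pure inner form of one of the unramified groups $SO(2n+1)$, $Sp(2n)$, $U(n)$. Its center is anisotropic. We identify the cocharacter lattice of a maximal torus with $\Lambda=\Z^n$. The absolute Weyl group $W$ is then the group of signed permutations, or of permutations in the unitary case. We put $\epsilon_G=(-1)^{\mathrm{rank}_FG}$.

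For a facet $u$ of the building of $G(F)$, we write $G_u$ for the parahoric subgroup, $G_u^+$ for its pro-$p$ radical, and $K_u$ for the stabilizer of $u$. The Harish-Chandra character of $\pi$ is $\Theta_\pi$.

\section{Review of the construction of DeBacker and Reeder}\label{sec:review}

For this section, see \cite[\S4]{DR} and \cite[\S3.4]{Kal}. For our groups, a TRSELP is a parameter $\phi$ that is trivial on wild inertia and has finite centralizer, and for which the centralizer of $\phi(I_F)$ is a maximal torus $\hat T$. The action of $\phi(\Phi)$ on $\hat T$ gives an automorphism $\sigma$ of $\Lambda$ without nonzero fixed vectors. Let $W^\sigma$ be its centralizer in $W$.

The packet of $\phi$ is indexed by $\Lambda_\sigma=\Lambda/(1-\sigma)\Lambda$. To $\lambda\in\Lambda_\sigma$ are attached a pure inner form $G$, an anisotropic unramified maximal torus $T\subset G$ with cocharacter lattice $(\Lambda,\sigma)$, and a depth-zero character $\theta$ of $T(F)$. The group $W_T$ is the stabilizer of $\lambda$ in $W^\sigma$. The torus $T$ determines a vertex $v$ of the building, namely the fixed point of the affine map $\lambda+\sigma$.

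Put $\sG=G_v/G_v^+$ and $\sT=T(F)/T(F)^+$. Then $\sT$ is an anisotropic maximal torus of the finite reductive group $\sG$. Reduction identifies $T(F)_{0,s}$ with the set of elements of $\sT$ that are strongly regular for the root datum of $G$.

A character $\theta'$ of $\sT$ is an element of the dual torus. We call it \emph{regular} if its centralizer in the dual group of $G$ is a torus. The regular characters are those that arise from TRSELPs. For regular $\theta'$, the Deligne--Lusztig character $\epsilon_GR_{\sT}^{\theta'}$ of $\sG$ is irreducible and cuspidal, and its compact induction $\pi(T,\theta')$ from $G_v$ to $G(F)$ is irreducible and supercuspidal. The member of the packet indexed by $\lambda$ is $\pi(T,\theta)$.

More generally, by \cite[\S6]{MP}, every depth-zero supercuspidal representation is compactly induced from an irreducible representation $\varrho$ of $K_u/G_u^+$, for some vertex $u$, whose restriction to $G_u/G_u^+$ is cuspidal. Conversely, every such induced representation is irreducible and supercuspidal. By Mackey's formula and cuspidality, its space of $G_v^+$-fixed vectors is $\varrho$ if $u=v$, and is zero if $u$ is not conjugate to $v$.

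\section{Generalities on tori in classical groups}\label{sec:tori}

Put $m_k=q^k+1$ and $U_k=\Z/m_k\Z$. Let $H_k\subset(\Z/m_k\Z)^*$ be generated by $q$, so that $|H_k|=2k$ and $-1\in H_k$. In the unitary case, only odd $k$ will occur, and we let $H_k$ be generated by $-q=q^{k+1}$ instead, so that $|H_k|=k$. An element of $U_k$ is \emph{primitive} if its $H_k$-orbit is free. Let $X_k$ be the set of free orbits, $N_k=|X_k|$, and $\nu_k$ the number of imprimitive elements. We label the characters of $U_k$ by the elements $t\in\frac1{m_k}\Z/\Z\subset\Q/\Z$, and we use the word primitive for them in the same way.

Since $\sigma$ has no fixed vector, it is a signed permutation all of whose cycles are negative. In the unitary case it is $-w$, where the permutation $w$ has only odd cycles. Let $k_1,\dots,k_r$ be the lengths of the cycles. Computing one cycle at a time, we find
\[
\sT=\prod_{i=1}^rU_{k_i},\qquad W^\sigma=\prod_kH_k\wr S_{n_k},\qquad \Lambda_\sigma=(\Z/2\Z)^r .
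\]
The last isomorphism adds the coordinates along each cycle. We regard $\lambda=(c_1,\dots,c_r)$ as a \emph{coloring} of the cycles. Then $W_T$ consists of the elements of $W^\sigma$ that permute the cycles in a color-preserving way. For $SO(2n+1)$, the form $G$ is split if and only if $\sum c_i=0$. In that family $\sG$ is the product of an odd special orthogonal group, on the coordinates of color $0$, and an even one, on those of color $1$.

An element $(x_1,\dots,x_r)$ of $\sT$ lies in $T(F)_{0,s}$ if and only if every $x_i$ is primitive and components of the same length lie in different orbits. A character $\theta'=(t_1,\dots,t_r)$ has a multiset of \emph{eigenvalues}
\[
\mathcal E(\theta')=\{\,ht_i:1\leq i\leq r,\ h\in H_{k_i}\,\}\subset\Q/\Z ,
\]
which lists its coordinates in the dual torus, together with their negatives in the orthogonal and symplectic cases. Two characters are $W$-conjugate in the dual torus if and only if their multisets agree. The character $\theta'$ is regular if and only if $\mathcal E(\theta')$ has no repetition. This means that every $t_i$ is primitive and that the $t_i$ lie in different orbits. In particular, regular characters exist if and only if $n_k\leq N_k$ for all $k$.

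For a character $t$ of $U_k$, define the $H_k$-invariant function
\[
L_{k,t}(x)=\sum_{h\in H_k}e^{2\pi i\,htx}.
\]
We drop the index $k$ when it is fixed, and we view $L_t$ as a function on $X_k$.

\begin{lemma}\label{supports}
Fix $k$, and write $m=m_k$.
\begin{enumerate}
\item We have $\nu_k\leq2q^{k/3}$.
\item Let $s$ be primitive, let $t$ lie outside its orbit, and let $\kappa\in\C$. Then $L_s-\kappa L_t$ is nonzero at no fewer than $\mu_k=\frac1{2k}\big(\frac m{4k}-\nu_k\big)$ points of $X_k$.
\item Suppose $k>256$. There is a set of at most $64k^4q^{3k/4}$ characters, which we call bad, with the following property. If $s,s'$ are primitive, not bad, and in different orbits, then every nontrivial linear combination of $L_s$ and $L_{s'}$ is nonzero at no fewer than $m/(256k)$ points of $X_k$.
\end{enumerate}
\end{lemma}

\proof
Let $Q\supset H_k$ be the group of order $2k$ generated by $q$ modulo $m$.

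(1) An imprimitive element is fixed by an element of $Q$ of prime order $\ell$. If $\ell=2$, it is killed by $2$. If $\ell$ is odd, it is killed by $q^{k/\ell}+1$. Hence $\nu_k\leq2+\sum_{1\leq j\leq k/3}q^j\leq2q^{k/3}$.

(2) On $U_k$, the function is a nontrivial combination of at most $4k$ characters. A nonzero function on $\Z/m\Z$ satisfies $|\supp f|\,|\supp\hat f|\geq m$ (see \cite{DS}), so our function is nonzero at $m/4k$ elements or more. Now discard the imprimitive elements and pass to orbits.

(3) Consider $h_1,\dots,h_4\in Q$. Each is $\pm q^j$, with $j$ defined modulo $k$. Four points of $\Z/k\Z$ leave a gap of length at least $k/4$. So after multiplying the quadruple by an element of $Q$, we may write $h_i=\pm q^{j_i}$ and reorder so that $0=j_1\leq\dots\leq j_4\leq3k/4$. The integer $\sum\pm q^{j_i}$ then has absolute value at most $4q^{3k/4}<m$.

Call $s$ bad if it is killed by some sum $h_1+\dots+h_4$ that is nonzero modulo $m$. Each such sum kills at most $4q^{3k/4}$ characters, and there are $(2k)^4$ quadruples. This gives the bound on the number of bad characters.

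Next we count the quadruples whose sum is zero modulo $m$. At most $3(2k)^2$ of them contain two terms that cancel. For any other, the integer $\sum\pm q^{j_i}$ vanishes and no proper subsum does. For $i\leq3$, the sum of the first $i$ terms is then nonzero, is divisible by $q^{j_{i+1}}$, and has absolute value at most $iq^{j_i}$. Hence $j_2=0$, $j_3\leq1$ and $j_4\leq2$. There are therefore at most $2k\cdot6^3\leq(2k)^2$ such quadruples, and at most $16k^2$ in all.

Take norms with respect to the probability measure on $U_k$, and put $e=|H_k|\geq k$. If $s$ is primitive and not bad, then $\|L_s\|_2^2=e$, and the count above gives $\|L_s\|_4^4\leq16e^2$. For $f=aL_s+bL_{s'}$, orthogonality gives
\[
\|f\|_4\leq2\sqrt e\,(|a|+|b|)\leq2\sqrt2\,\|f\|_2 .
\]
By the Cauchy--Schwarz inequality, $f$ is nonzero at $m/64$ elements of $U_k$ or more. Finally, $\nu_k\leq m/128$ by (1).
\qed

\begin{remark}\label{multone}
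If $n_k=1$, condition (a) reads $q^k+1>4k\nu_k$. By Lemma \ref{supports}(1), it holds when $q^{2k/3}\geq8k$. This covers $q\geq8$ with $k\geq2$, $q\geq3$ with $k\geq7$, and $q=2$ with $k\geq10$. It also holds for $k=1$ and $q\geq8$, because $\nu_1\leq2$. It holds for $q=2$ and $k=7,8,9$, because then $\nu_k\leq3,1,9$ respectively.
\end{remark}

\section{Character formulas}\label{sec:formula}

\subsection{The Weyl denominator}

Let $d=[E:F]$, and let $\eta$ be an unramified character of $E^*$ of order $d$. A uniformizer of $F$ gives a decomposition
\[
T(E)_\Gamma=T(\mathfrak o_E)_\Gamma\times\Lambda_\sigma .
\]
The norm kills the second factor and maps the first isomorphically onto $T(F)$. On the first factor $\chi=\theta\circ N$, by \cite[Lemma 8.1]{AL}. On the second, $\chi$ is given by the element $\phi(\Phi)^d\in\hat T$.

Let $\eta_\rho$ be the character that is trivial on the first factor and agrees with $\chi$ on the second. For $PGSp(4)$ this is the character constructed in \cite[\S9.1]{AL}, and in general it is the correction studied in \cite{AR}. We have $\eta_\rho^2=1=\eta\circ2\rho\circ N$, because $\Lambda_\sigma$ is killed by $2$ and $2\rho$ maps $T(F)$ to units.

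\begin{lemma}\label{theta}
The character $\eta_\rho$ depends only on $\sigma$ and is $W^\sigma$-invariant. For $\gamma\in T(F)_{0,s}T(F)^+$, the right side of \eqref{formula} is independent of $\tilde\gamma$, and
\[
\Theta_\chi(\gamma)=\epsilon_G\sum_{w\in W_T}\theta(w\gamma).
\]
\end{lemma}

\proof
Since $1-\sigma$ is surjective on $\hat T$, all elements of the coset $\hat T\phi(\Phi)$ are conjugate under $\hat T$. They therefore have the same $d$-th power. Lifts of elements of $W^\sigma$ normalize this coset, so they fix that power. This proves the first statement.

Since $\chi=(\theta\circ N)\eta_\rho$, the sum in \eqref{formula} equals $\eta_\rho(\tilde\gamma)\sum_w\theta(w\gamma)$. Each $1-\alpha^{-1}(\gamma)$ is a unit, so it is killed by $\eta$.
\qed

\subsection{Characters of irreducible representations}

For an irreducible smooth representation $\pi'$ of $G(F)$ and a character $\theta'$ of $\sT$, put
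\[
a_{\pi'}(\theta')=\big\langle\pi'^{\,G_v^+},R_{\sT}^{\theta'}\big\rangle_{\sG}.
\]
The next proposition assembles known results. We indicate the proofs in order to make clear that nothing is required of $p$.

\begin{proposition}\label{characters}
Let $\gamma\in T(F)_{0,s}$.
\begin{enumerate}
\item If $\pi'$ has depth zero, then $\Theta_{\pi'}$ is constant on $\gamma T(F)^+$, with value $\sum_{\theta'}a_{\pi'}(\theta')\theta'(\gamma)$.
\item If $\pi'$ has positive depth, then $\Theta_{\pi'}$ is not a nonzero constant on $\gamma T(F)^+$.
\item All $\theta'$ with $a_{\pi'}(\theta')\neq0$ have the same multiset $\mathcal E(\theta')$.
\item Let $\theta'$ be regular. Then $a_{\pi'}(\theta')\neq0$ if and only if $\pi'\cong\pi(T,\theta')$. In that case $\sum_{\theta''}a_{\pi'}(\theta'')\theta''=\epsilon_G\sum_{w\in W_T}\theta'\circ w$.
\end{enumerate}
\end{proposition}

\proof
(1) We follow the method of Schneider and Stuhler \cite{SS}. Let $g\in\gamma G_v^+$. If $g$ stabilized a facet other than $v$, it would fix a segment issuing from $v$, and the image of $\gamma$ would lie in a proper parabolic subgroup of $\sG$. This is impossible, since the connected centralizer of that image is anisotropic.

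Let $V$ be the space of $\pi'$, and let $\Sigma$ be a finite convex $G_v$-stable subcomplex of the building containing $v$. By \cite[\S2.2 and Theorem 2.4]{MS}, the cellular chain complex of $\Sigma$ with coefficients $u\mapsto V^{G_u^+}$ is a resolution of $V_\Sigma=\sum_{u\in\Sigma}V^{G_u^+}$. Hence $\tr(g\mid V_\Sigma)=\tr(\gamma\mid V^{G_v^+})$. Every finite-dimensional subspace of $V$ lies in some $V_\Sigma$, so $\Theta_{\pi'}$ has this same value throughout $\gamma G_v^+$. By \cite[(7.6.2)]{DL}, a character $\varrho$ of $\sG$ takes the value $\sum_{\theta'}\langle\varrho,R_\sT^{\theta'}\rangle\theta'(\gamma)$ at a regular element $\gamma$ of $\sT$.

(2) Every element of $\gamma G_v^+$ is $G_v^+$-conjugate to an element of $\gamma T(F)^+$. This follows by successive approximation along the Moy--Prasad filtration, since each $1-\alpha(\gamma)$ is a unit (compare \cite[Lemma 5.1]{CO1}). So if $\Theta_{\pi'}$ is constant on $\gamma T(F)^+$, the constant is the average of $\Theta_{\pi'}$ over $\gamma G_v^+$. That average is $\tr(\gamma\mid V^{G_v^+})=0$.

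(3) The main theorem of \cite{Lanard} decomposes the category of depth-zero representations according to inertial parameters. By part (2) of that theorem, if $a_{\pi'}(\theta')\neq0$, then $\pi'$ lies in the factor indexed by the conjugacy class of $\theta'$ in the dual group.

(4) The first assertion follows from Frobenius reciprocity and the irreducibility of $\pi(T,\theta')$. The $G_v^+$-fixed vectors of $\pi(T,\theta')$ form the representation of $K_v$ induced from $\epsilon_GR_\sT^{\theta'}$. The conjugacy statement used in (2) shows that the normalizer of $\sT$ in $K_v/G_v^+$ is the image of $N(G,T)(F)$. The orthogonality relations \cite[Theorem 6.8]{DL} now give the second assertion.
\qed

\medskip
By Lemma \ref{theta} and parts (1) and (4), the character of $\pi(T,\theta)$ equals $\Theta_\chi$ on $T(F)_{0,s}T(F)^+$, which contains $Z(F)T(F)_{0,s}$. So only uniqueness is at issue in Conjecture \ref{conj}. By part (2), the conjecture holds strongly as soon as $\Theta_\chi\neq0$ and no other irreducible representation of depth zero has character $\Theta_\chi$ on $T(F)_{0,s}$.

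\section{Products of linear forms}\label{sec:forms}

Let $X$ be a finite set, and fix a set of one or two colors. Let $A(X)$ be the graded commutative algebra with generators $z_{x,c}$ of degree one, for $x\in X$ and each color $c$, and with relations $z_{x,c}z_{x,c'}=0$ for all $x,c,c'$. Thus $A(X\sqcup Y)=A(X)\otimes A(Y)$. The \emph{support} of a linear form is the set of $x$ for which some $z_{x,c}$ occurs in it.

With one color, this algebra is a standard tool in questions about permanents. See \cite{Yu} and the recent preprints \cite{ABC,WPC}, which also study relations among linear forms in it. We need a statement about two forms only, and we prove it directly. For one form and one color, the following lemma is essentially Gottlieb's theorem on inclusion matrices \cite{Gottlieb}. The proof is a simple instance of Kostant's Laplacian method \cite{Kostant}.

\begin{lemma}\label{koszul}
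Let $f_1,\dots,f_\ell$ be linear forms in $A(X)$, and let $d\geq0$. Suppose that $X$ has $b>2d$ disjoint subsets on each of which the $f_i$ are linearly independent. Let $A'$ be a finite-dimensional nonnegatively graded vector space. Then every relation $\sum f_ia_i=0$, with $a_i\in A(X)\otimes A'$ of degree $d$, is trivial: $a_i=\sum_jf_jc_{ij}$ with $c_{ij}=-c_{ji}$.
\end{lemma}

\proof
Let $R=\C[u_1,\dots,u_\ell]$, and let $R$ act on tensor products of $R$-modules by the Leibniz rule. Relations modulo trivial relations form the first Koszul homology group. So if a graded $R$-module has a finite filtration whose subquotients have only trivial relations in a given degree, the same is true of the module.

Consider first $V^{\otimes b}$, where $V=R/(u_1,\dots,u_\ell)^2$. Give $V$ the orthonormal basis $v_0=1$, $v_i=u_i$. Let $E_{ij}$ be the matrix unit sending $v_j$ to $v_i$, summed over the $b$ factors. Then $u_i$ acts as $E_{i0}$, its adjoint is $\partial_i=E_{0i}$, and
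\[
[\partial_j,u_i]=\delta_{ij}E_{00}-E_{ij}.
\]
Let $(a_i)$ be a relation of degree $d$ that is orthogonal to the trivial relations. Orthogonality means that $\partial_ja_i=\partial_ia_j$ for all $i,j$. Since $E_{00}$ acts in degree $d$ by $b-d$, we get
\[
0=\Big\|\sum_iu_ia_i\Big\|^2=\sum_{i,j}\|\partial_ja_i\|^2+(b-d)\sum_i\|a_i\|^2-\sum_{i,j}\langle E_{ij}a_i,a_j\rangle .
\]
View $(a_i)$ as a vector in $\C^\ell\otimes V^{\otimes b}$, and decompose this space according to which $d$ tensor factors have degree one. On each piece, the last sum is the Hermitian form of a sum of $d$ unitary operators, each exchanging $\C^\ell$ with one of those factors. It is therefore at most $d\sum\|a_i\|^2$. Since $b>2d$, all $a_i$ vanish. Thus $V^{\otimes b}$ has only trivial relations in degrees less than $b/2$.

Now let $u_i$ act on $A(X)\otimes A'$ as $f_i$. Let $Y$ be one of the $b$ subsets. The module $A(Y)$ has a filtration with one subquotient $V$, spanned by $1$ and the restrictions of the $f_i$, all other subquotients being trivial one-dimensional modules in positive degree. The remaining tensor factors are filtered by trivial modules in nonnegative degree. Hence $A(X)\otimes A'$ is filtered by modules $V^{\otimes(b-j)}$, shifted up in degree by at least $j$. Since $2(d-j)<b-j$, these have only trivial relations in degree $d$.
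\qed

\begin{lemma}\label{injective}
Let $L$ and $M$ be linear forms in $A=A(X)$. If $|\supp(L-\kappa M)|>6d$ for every $\kappa\in\C$, then multiplication by $L$ is injective on the part of $A/MA$ of degree $d$.
\end{lemma}

\proof
Choose a maximal family of disjoint subsets of $X$, each with at most two elements, on each of which $L$ and $M$ are linearly independent. If the family has more than $2d$ members, Lemma \ref{koszul} shows that a relation $La=Ma'$ of degree $d$ forces $a\in MA$.

Otherwise the family covers at most $4d$ points. Let $Y$ be the set of the other points. By maximality, $L$ and $M$ are linearly dependent on $Y$. No form $L-\kappa M$ vanishes on $Y$, so $M$ vanishes on $Y$. Hence
\[
A/MA=A(Y)\otimes\big(A(X\setminus Y)/MA(X\setminus Y)\big).
\]
Moreover, $L$ has more than $2d$ points of support in $Y$. Filter by the degree in the second factor. On the associated graded space, $L$ acts through its restriction to $Y$. This action is injective in degree $d$, by Lemma \ref{koszul} with $\ell=1$.
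\qed

\section{Uniqueness of restrictions of characters}\label{sec:unique}

\subsection{One cycle length}

Put $A_k=A(X_k)$. For a character $t$ of $U_k$ and a color $c$, let
\[
L^c_{k,t}=\sum_{x\in X_k}L_{k,t}(x)z_{x,c}\in A_k .
\]

\begin{proposition}\label{onelevel}
Suppose that $k$ satisfies {\rm(a)} or {\rm(b)} of Theorem \ref{thmB}. Let $s_1,\dots,s_{n_k}$ be primitive characters in different orbits, let $c_1,\dots,c_{n_k}$ be colors, and put $P=\prod_iL_{s_i}^{c_i}$. Let $M=L_t^c$, with $t$ and $c$ arbitrary. If there is no $i$ with $t\in H_ks_i$ and $c=c_i$, then $P\notin MA_k$. If there is such an $i$, then $P\notin M^2A_k$. In particular, $P\neq0$.
\end{proposition}

\proof
Put $\delta=0$ in the first case. In the second, put $\delta=1$ and remove the factor $M$ from the list of factors of $P$. We claim that the remaining factors can be ordered as $L_1,L_2,\dots$ so that
\begin{equation}\label{order}
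|\supp(L_j-\kappa M)|>6(j-1)+\delta\qquad\text{for all $j$ and all $\kappa\in\C$.}
\end{equation}

By Lemma \ref{supports}(2), the left side is always at least $\mu_k$. (If $L_j$ and $M$ have different colors, the support contains that of $L_j$.) Condition (a) says that $\mu_k>6(n_k-1)$. Since $j\leq n_k-\delta$, any order will do in that case.

Suppose that (b) holds and $k\leq256$. Then $q^k\geq100k^2n_k$, so $q^{2k/3}\geq21k$. It follows that $4k\nu_k\leq\frac8{21}q^k$ and $48k^2n_k\leq\frac{48}{100}q^k$, so (a) holds.

Suppose that (b) holds and $k>256$. Call a factor $L_{s_i}^{c_i}$ \emph{exceptional} if $s_i$ is not bad and some form $L_{s_i}^{c_i}-\kappa M$ has fewer than $m_k/(512k)$ points of support. By Lemma \ref{supports}(3), this forces $c_i=c$ and $\kappa\neq0$. There is at most one exceptional factor, since eliminating $M$ between two of them would contradict the same lemma. List first the factors with $s_i$ bad and the exceptional factor. For these,
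\[
6(j-1)+\delta\leq7\cdot64k^4q^{3k/4}<\frac{q^k}{16k^2}\leq\mu_k ,
\]
because $2^{k/4}>7168k^6$ and $\nu_k\leq m_k/(8k)$. For each later factor, the support has at least $m_k/(512k)\geq50n_k$ points. This proves \eqref{order}.

If $\delta=0$, then Lemma \ref{injective} shows by induction on $j$ that $L_1\cdots L_j\notin MA_k$.

If $\delta=1$, choose $x_0$ in the support of $M$, which is not empty because $\mu_k>0$. Let a prime denote restriction to $X'=X_k\setminus\{x_0\}$. By \eqref{order} and the same induction, $\prod L_j'\notin M'A(X')$. Consider the quotient map
\[
A_k\longrightarrow A(\{x_0\})\otimes\big(A(X')/M'A(X')\big).
\]
It sends $M$ to a nonzero multiple of $z_{x_0,c}\otimes1$. It therefore kills $M^2$, and sends $P$ to a nonzero multiple of $z_{x_0,c}\otimes\prod L_j'\neq0$.
\qed

\subsection{Proof of Theorem \ref{thmB}}

Fix a member $\pi(T,\theta)$ of the packet, with coloring $(c_1,\dots,c_r)$. Let $\mathcal A=\bigotimes_kA_k$, with two colors, where $k$ runs over the lengths with $n_k>0$. For a character $\theta'=(t_1,\dots,t_r)$ of $\sT$, put
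\[
P(\theta')=\prod_{i=1}^rL_{k_i,t_i}^{c_i}\in\mathcal A .
\]
To $\gamma=(x_1,\dots,x_r)\in T(F)_{0,s}$ attach the monomial $\prod z_{x_i,c_i}$. This identifies the $W_T$-orbits in $T(F)_{0,s}$ with the nonzero monomials having the same degree as $P(\theta')$ in each length and color. The coefficient of this monomial in $P(\theta')$ is $\sum_{w\in W_T}\theta'(w\gamma)$. By Proposition \ref{onelevel}, $P(\theta)\neq0$, so $\Theta_\chi\neq0$.

Let $\pi'$ be irreducible of depth zero, with character $\Theta_\chi$ on $T(F)_{0,s}$. Averaging Proposition \ref{characters}(1) over $W_T$, we obtain
\begin{equation}\label{identity}
\epsilon_G\,|W_T|\,P(\theta)=\sum_{\theta'}a_{\pi'}(\theta')P(\theta').
\end{equation}
Some coefficient on the right is nonzero. By Proposition \ref{characters}(3), all the characters that contribute have the same multiset of eigenvalues $\mathcal E'$.

We first show that $\mathcal E'=\mathcal E(\theta)$. If not, then since the two multisets have the same size, some $t\in\Q/\Z$ occurs more often in $\mathcal E'$ than in $\mathcal E(\theta)$. Forget the colors, by applying the algebra homomorphism $z_{x,c}\mapsto z_x$ to \eqref{identity}. In the one-color algebra $A_k$, define an ideal $I_k$ as follows:
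\begin{itemize}
\item $I_k=0$ if $m_kt\neq0$;
\item $I_k=(L_{k,t}^2)$, the ideal of the square of $L_{k,t}$, if $t$ lies in the orbit of a component of $\theta$ of length $k$;
\item $I_k=(L_{k,t})$ otherwise.
\end{itemize}
By Proposition \ref{onelevel}, the image of $P(\theta)$ in $\bigotimes_kA_k/I_k$ is a tensor product of nonzero vectors, so it is nonzero.

Now let $\mathcal E(\theta')=\mathcal E'$. If $t\notin\mathcal E(\theta)$, some component of $\theta'$ lies in the orbit of $t$, and so $P(\theta')$ maps to zero. If $t\in\mathcal E(\theta)$, then $t$ is primitive for exactly one length $k$, and it occurs at least twice in $\mathcal E'$. So the orbit of $t$ contains either two components of $\theta'$ of length $k$, or a component of another length. Again $P(\theta')$ maps to zero. This contradicts \eqref{identity}.

Thus $\mathcal E'=\mathcal E(\theta)$, and the characters that contribute are regular. By Proposition \ref{characters}(4), $\pi'\cong\pi(T,\theta')$ for one of them, and $P(\theta')=P(\theta)$. The components of $\theta$ and $\theta'$ of each length run over the same orbits. Suppose that some orbit $H_kt$ has color $c$ in $\theta'$ and the other color in $\theta$. Then $P(\theta')\in L^c_{k,t}\mathcal A$, whereas $P(\theta)\notin L_{k,t}^c\mathcal A$ by Proposition \ref{onelevel}. So the colors agree. Hence $\theta'$ is $W_T$-conjugate to $\theta$, and $\pi'\cong\pi(T,\theta)$. \qed

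\subsection{Proof of Theorem \ref{thmC}}

All cycles have length $k$, and the components of $\theta$ represent all the primitive orbits. Likewise, $T(F)_{0,s}$ is a single $W^\sigma$-orbit. Let $\omega$ be the character $(\frac12,\dots,\frac12)$ of $\sT$. It is $W^\sigma$-invariant, so it takes a constant value $\delta=\pm1$ on $T(F)_{0,s}$. Therefore $\pi(T,\theta\omega)$ has character $\delta\Theta_\chi$ on that set.

Adding $\frac12$ permutes the primitive orbits, and we claim that it moves the orbit of $1/m_k$. Otherwise $1+m_k/2$ would belong to $H_k$, and would have order two. The only element of order two in the cyclic group $H_k$ is $-1$, so $m_k=4$, which we have excluded. In particular $N_k\geq2$.

If $\delta=1$, give color $1$ to the cycle that carries the orbit of $1/m_k$, and color $0$ to the others. Then $\theta\omega$ is not $W_T$-conjugate to $\theta$. So $\pi(T,\theta)$ and $\pi(T,\theta\omega)$ are inequivalent, and both have character $\Theta_\chi$.

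If $\delta=-1$, give every cycle color $0$. Then $\theta\omega$ is $W_T$-conjugate to $\theta$, so $\Theta_\chi=0$ on $T(F)_{0,s}$. A member of the packet with exactly two cycles of color $1$ is a representation of the same split group, induced from a vertex that is not conjugate to $v$. It has no $G_v^+$-fixed vectors, so its character vanishes on $T(F)_{0,s}$ as well. \qed

\section{The group $PGSp(4,F)$}\label{sec:pgsp}

Let $n=2$. As in \cite{AL}, we write $T_1$ for a torus with $n_1=2$, and $T_2$ for a torus with $n_2=1$. Parameters of type $T_1$ exist only for $q\geq4$.

For $T_1$, put $m=q+1$, $J=\{j\in\Z:0\leq j\leq m/2\}$, and $X=X_1=\{x\in\Z:0<x<m/2\}$. Define
\[
C_j(x)=2\cos(2\pi jx/m),\qquad P_{c,d}=C_c\otimes C_d+C_d\otimes C_c\qquad(j,c,d\in J).
\]
We regard $C_c\otimes C_d$ and $P_{c,d}$ as functions on pairs $(x,y)$ of \emph{distinct} points of $X$. A parameter of type $T_1$ is a pair $\{a,b\}$ of distinct elements of $X$. The exceptional parameters of Theorem \ref{thmA} are those with $q\in\{5,7,9\}$ and $a+b=m/2$. A parameter of type $T_2$ is the orbit of a primitive character $s$ of $U_2$. By Lemma \ref{theta}, the members of the packets are as follows.
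\[
\begin{array}{c|c|c|c|c}
T&\text{coloring}&G&\sG&\Theta_\chi\\\hline
T_1&(0,0)&\text{split}&SO(5)&P_{a,b}\\
T_1&(1,1)&\text{split}&SO^+(4)&P_{a,b}\\
T_1&(0,1),\ (1,0)&\text{non-split}&SO(3)\times SO^-(2)&-C_a\otimes C_b,\ -C_b\otimes C_a\\
T_2&0&\text{split}&SO(5)&L_{2,s}\\
T_2&1&\text{non-split}&SO^-(4)&-L_{2,s}
\end{array}
\]
In the third row, the first coordinate is the one belonging to $SO(3)$.

For small $q$ we need the remaining supercuspidal characters. For odd $q$, let $\omega$ be the character of $\sT$ all of whose components are $\frac12$. In what follows, terms involving $\omega$ or the index $m/2$ are omitted when $q$ is even.

\begin{lemma}\label{cuspidal}
Let $\pi'$ be a depth-zero supercuspidal representation with $a_{\pi'}(\theta')\neq0$ for some $\theta'$ that is not regular. Then $\sG\neq SO^-(4)$, and $\Theta_{\pi'}$ is given on $T(F)_{0,s}$ by one of the following functions, where $c\in X$ and $d\in\{0,m/2\}$.
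\begin{enumerate}
\item For $SO(5)$: $-2\psi$ on $T_1$, and $\psi$ on $T_2$, with $\psi\in\{1,\omega\}$.
\item For $SO^+(4)$: $\frac12P_{c,d}$, or a positive multiple of $P_{0,m/2}$.
\item For $SO(3)\times SO^-(2)$: $-C_c\otimes C_c$ or $-\frac12C_c\otimes C_d$. All of these occur.
\end{enumerate}
\end{lemma}

\proof
By \S\ref{sec:review}, $\pi'$ is induced from a representation $\varrho$ of $K_v$ that is cuspidal on $\sG$, and $\Theta_{\pi'}=\tr\varrho$ on $T(F)_{0,s}$. We use Lusztig's classification of cuspidal characters \cite{Lus77,Carter}.

For $SO(5)$ we have $K_v=G_v$. A semisimple centralizer in $Sp(4)$ other than a torus or the whole group has a factor of type $A_1$, so it has no cuspidal unipotent character. Hence $\varrho$ is the cuspidal unipotent character $\theta_{10}$, twisted by a linear character. The multiplicity of $\theta_{10}$ in $R_\sT^1$ is $-2$ for $T_1$ and $1$ for $T_2$. This gives (1).

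The other three groups have type $A$, and $[K_v:G_v]=2$. Their irreducible cuspidal characters are the constituents of the true characters $\epsilon_GR_\sT^{\theta'}$, where $\theta'$ is nonsingular for $\sG$. For $SO^-(4)$, nonsingular characters are regular. For $SO^+(4)$, the character $(c/m,d/m)$ is nonsingular when $c\not\equiv\pm d$, and then $\tr\varrho$ is a positive multiple of $P_{c,d}$. For $SO(3)\times SO^-(2)$, it is nonsingular when $c\not\equiv0,m/2$.

In these last two cases, if $c\in X$ and $d\in\{0,m/2\}$, then $\epsilon_GR_\sT^{\theta'}$ is irreducible and $K_v$-stable, and $\varrho$ is an extension of it. For $SO(3)\times SO^-(2)$ with $d=c$, it is not $K_v$-stable, and $\varrho$ is induced from it. The stated values follow.
\qed

\subsection{The torus $T_2$}

For $q\geq4$ we have $q^2+1>8\nu_2$, since $\nu_2=1$ for even $q$ and $\nu_2=2$ for odd $q$. So the conjecture holds strongly by Theorem \ref{thmB}.

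For $q=2$ there is one primitive orbit, and $L_{2,s}=-1$. For $q=3$ there are two, and the functions $L_{2,s}$ are $-1$ and $-\omega$; here $\omega$ takes both signs on $X_2$. In each case the functions $L_{2,s}$ are nonzero and distinct, and they differ from $1$ and $\omega$. By Proposition \ref{characters} and Lemma \ref{cuspidal}, the conjecture holds.

\subsection{The torus $T_1$}

We begin with two observations. First, a linear combination of the $C_j$ that vanishes on $X$ is, as a function on $\Z/m\Z$, supported on $\{0,m/2\}$. Its Fourier coefficients have the form $\alpha+(-1)^j\beta$, with $\beta=0$ if $m$ is odd. So a nontrivial relation among the $C_j$ involves all $j\in J$, or else $m$ is even and it involves all $j\in J$ of one parity. For $q\geq8$ it follows that any two of the $C_j$ are linearly independent, and that any four are unless $m\in\{10,12,14\}$. For $m=10$, the functions $C_1,\dots,C_4$ are independent.

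Second, if $m$ is even, then $C_j(m/2-x)=(-1)^jC_j(x)$. So the reflection $x\mapsto m/2-x$, applied to both variables, multiplies $P_{c,d}$ by $(-1)^{c+d}$.

\begin{lemma}\label{proportional}
Let $q\geq8$, let $a\neq b$ be in $X$, and let $c,d\in J$ with $\{c,d\}\neq\{a,b\}$. Suppose that $P_{a,b}=\kappa P_{c,d}$ for some $\kappa\in\C$. Then $\kappa\neq0$, and one of the following holds.
\begin{enumerate}
\item $q=11$, the two pairs are $\{2,3\}$ and $\{3,4\}$, and $\kappa=-1$.
\item $q=9$, $\{a,b\}$ is $\{1,4\}$ or $\{2,3\}$, and $\{c,d\}$ is the other of these or $\{0,5\}$.
\end{enumerate}
For $q=9$ we do have $P_{1,4}=P_{2,3}$.
\end{lemma}

\proof
Suppose first that $q\neq9$. View each $C_j$ as a linear form in the polynomial ring with variables $z_x$, $x\in X$. The hypothesis says that the quadratic form $Q=C_aC_b-\kappa C_cC_d$ is diagonal. Write $Q=\sum_{x\in\Delta}q_xz_x^2$ with all $q_x\neq0$. The smallest space of linear forms in which $Q$ can be expressed is spanned by the $z_x$ with $x\in\Delta$. If $\kappa=0$, we disregard $c$ and $d$.

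\medskip\noindent\emph{The independent case.} Assume that the distinct functions among $C_a,C_b,C_c,C_d$ are linearly independent. After relabeling, there are three possibilities:
\begin{itemize}
\item[(i)] $\kappa=0$ or $c=a$. Then $Q$ is the product of two independent forms, one of which is $C_a$. Both are supported on $\Delta$, and $|\Delta|=2$.
\item[(ii)] $\kappa\neq0$ and $c=d\notin\{a,b\}$. Then $|\Delta|=3$, and $C_a,C_b,C_c$ are supported on $\Delta$.
\item[(iii)] $\kappa\neq0$ and $a,b,c,d$ are distinct. Then $|\Delta|=4$, and all four forms are supported on $\Delta$.
\end{itemize}
If $4\nmid m$, no $C_j$ has a zero. If $4\mid m$, then $C_{m/4}$ has $m/4-1$ points of support in $X$. Any other $C_j$ has at most $m/4$ zeros in $\Z/m\Z$, and so has at least $3m/8-1$ points of support in $X$. For $m\geq14$, therefore, both $C_a$ and $C_b$ have at least three points of support, and one of them has at least five. This excludes all three possibilities.

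For $m=12$, the values on $X=\{1,\dots,5\}$ are
\[
\begin{array}{lll}
C_1=(\sqrt3,1,0,-1,-\sqrt3),&C_3=(0,-2,0,2,0),&C_5=(-\sqrt3,1,0,-1,\sqrt3),\\
C_2=(1,-1,-2,-1,1),&C_4=(-1,-1,2,-1,-1),&C_6=(-2,2,-2,2,-2),
\end{array}
\]
and $C_0=2$. Only three of these have zeros, and only $C_3$ has fewer than four points of support. So we are in case (i), with $\kappa\neq0$ and $a=c=3$. For $Q$ to be diagonal, $C_b-\kappa C_d$ must be a nonzero multiple of $z_2+z_4$. By the reflection symmetry, $b$ and $d$ are even. Vanishing at $x=1$ and $x=3$ then gives $\{b,d\}=\{2,4\}$ and $\kappa=-1$. This is conclusion (1).

For $m=9$, only (iii) is possible. Consider $P_{c,d}(x,3)$ as a function of $x\in\{1,2,4\}$. For $\{j,j',j''\}=\{1,2,4\}$, the pairs $\{j',j''\}$, $\{j,3\}$, $\{j,0\}$, $\{3,0\}$ give
\[
C_j,\qquad 2C_j+1,\qquad 2C_j-2,\qquad 2
\]
respectively. On these three points, the only relation among $1,C_1,C_2,C_4$ is $C_1+C_2+C_4=0$. So no two of the ten functions are proportional.

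\medskip\noindent\emph{The dependent case.} Here $\kappa\neq0$ and $m\in\{12,14\}$. The independent case has shown that $P_{a,b}\neq0$, so $a+b\equiv c+d\pmod2$. The set $\{a,b,c,d\}$ contains a whole parity class of $J$, which has at least three elements. So all four indices have the same parity. By unique factorization $Q\neq0$, so some $z_x$ lies in the span of the four forms. It is then even or odd under the reflection, which forces $m=12$, $x=3$, and even indices. Thus $\{a,b\}=\{2,4\}$ and $\{c,d\}=\{0,6\}$. But at $(1,3)$ and $(1,5)$, the function $P_{2,4}$ takes the values $4$ and $-2$, while $P_{0,6}$ takes the value $-8$ at both.

\medskip\noindent\emph{The case $q=9$.} Let $\tau=(1+\sqrt5)/2$. Then $C_j(1)=2,\tau,\tau^{-1},-\tau^{-1},-\tau,-2$ for $j=0,\dots,5$. If $c+d$ is odd, the reflection shows that $P_{c,d}$ is determined by its values at $(1,2)$ and $(1,3)$. These are:
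\[
\begin{array}{c|cccccc}
\{c,d\}&\{1,2\}&\{3,4\}&\{1,4\},\{2,3\}&\{0,1\},\{2,5\}&\{0,3\},\{4,5\}&\{0,5\}\\\hline
(1,2)&-\sqrt5&\sqrt5&0&2\sqrt5&-2\sqrt5&0\\
(1,3)&-3&-3&2&2&2&-8
\end{array}
\]
This proves the lemma when $a+b$ is odd.

At $(1,4)$, $(2,3)$, $(1,2)$, $(1,3)$, the function $P_{1,3}$ takes the values $2,2,-3,3$, and $P_{2,4}$ takes the values $-2,-2,3,3$. If $c+d$ is even, then $P_{c,d}(1,4)/P_{c,d}(2,3)=r_cr_d$, where
\[
r_j=C_j(1)/C_j(2)=1,\ \tau^2,\ -\tau^{-2},\ \tau^{-2},\ -\tau^2,\ -1\qquad(j=0,\dots,5).
\]
The ratio is $1$ only for $\{1,3\}$, $\{2,4\}$, $\{0,0\}$ and $\{5,5\}$. The functions $P_{0,0}$ and $P_{5,5}$ have constant absolute value. So there is no proportionality when $a+b$ is even.
\qed

\subsection{Proof of Theorem \ref{thmA}}

It remains to treat a parameter $\{a,b\}$ of type $T_1$.

\medskip\noindent\emph{The case $q\geq8$.} By Lemma \ref{proportional}, $P_{a,b}\neq0$, so $\Theta_\chi\neq0$. Let $\pi'$ be irreducible of depth zero with character $\Theta_\chi$ on $T(F)_{0,s}$. By Proposition \ref{characters}(3), the characters with $a_{\pi'}(\theta')\neq0$ all have eigenvalues $\pm c/m,\pm d/m$, for a single pair $\{c,d\}$. Averaging over $W$ gives $P_{a,b}=\kappa P_{c,d}$. If $c$ and $d$ are distinct elements of $X$, then $\kappa=1$ by Proposition \ref{characters}(4).

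Unless $\phi$ is exceptional, Lemma \ref{proportional} now gives $\{c,d\}=\{a,b\}$, and so $\pi'=\pi(T,\theta')$ with $\theta'$ conjugate to $\theta$ under $W$. On the split form $W_T=W$, and we are done. On the non-split form we must exclude $C_a\otimes C_b=C_b\otimes C_a$. This identity would hold on the diagonal too, contradicting the independence of $C_a$ and $C_b$. So the conjecture holds strongly.

Let $q=9$ and let $\phi$ be exceptional. Since $P_{1,4}=P_{2,3}$, the conjecture fails for both members on the split form. On the non-split form, a supercuspidal $\pi'$ cannot have $\{c,d\}=\{0,5\}$, by Lemma \ref{cuspidal}. So its character is $-C_c\otimes C_d$, with $\{c,d\}$ exceptional. Suppose that $\Theta_\chi=-C_a\otimes C_b$. Antisymmetrizing gives $C_a\wedge C_b=C_c\wedge C_d$. Since $C_1,\dots,C_4$ are independent, $(c,d)=(a,b)$, and the conjecture holds for these members.

\medskip
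For the remaining $q$, we compare $\Theta_\chi$ with zero, with the characters of the other representations $\pi(T,\theta')$, and with the functions of Lemma \ref{cuspidal}. By Proposition \ref{characters}, this list contains the restriction of every other depth-zero supercuspidal character.

\medskip\noindent\emph{The case $q=4$.} The only parameter is $\{1,2\}$. We have $C_1=(\tau^{-1},-\tau)$ and $C_2=(-\tau,\tau^{-1})$, with $\tau$ as above. On the split form $\Theta_\chi=3$, and the functions of Lemma \ref{cuspidal} are negative. On the non-split form, $C_1\otimes C_2$ and $C_2\otimes C_1$ are distinct and everywhere positive, whereas each of $C_c\otimes C_c$ and $C_c\otimes C_0$ takes a negative value. So the conjecture holds.

\medskip\noindent\emph{The case $q=5$.} The only parameter is again $\{1,2\}$. We have $C_1=(1,-1)$, $C_2=(-1,-1)$ and $C_3=(-2,2)$, so $P_{1,2}=0$. The two members on the split form are induced from non-conjugate vertices. So both have character zero on both of the sets $T(F)_{0,s}$, and the conjecture fails for each. On the non-split form,
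\[
C_1\otimes C_2=\tfrac12C_2\otimes C_3,\qquad C_2\otimes C_1=\tfrac12C_1\otimes C_0 .
\]
By Lemma \ref{cuspidal}(3), the conjecture fails for these two members as well.

\medskip\noindent\emph{The case $q=7$.} We have $C_1=-C_3=(\sqrt2,0,-\sqrt2)$, $C_2=(0,-2,0)$ and $C_4=(-2,2,-2)$. At $(1,2)$, $(1,3)$, $(2,3)$,
\[
P_{1,2}=-P_{2,3}=(-2\sqrt2,0,2\sqrt2),\qquad P_{1,3}=(0,4,0).
\]
The functions in Lemma \ref{cuspidal}(1) have no zeros. Those in Lemma \ref{cuspidal}(2) are $\pm(\sqrt2,0,-\sqrt2)$, $\pm(2,0,2)$, and positive multiples of $(0,-1,0)$. So the conjecture holds on the split form.

On the non-split form, $C_1\otimes C_3=C_3\otimes C_1$, so the conjecture fails for both members of the packet $\{1,3\}$. The other four members have characters $\pm C_1\otimes C_2$ and $\pm C_2\otimes C_1$. These are distinct from each other and from $\pm C_1\otimes C_1$, and each takes exactly two nonzero values, which are irrational. Among the functions of Lemma \ref{cuspidal}(3), $C_c\otimes C_c$ and $C_2\otimes C_d$ take only rational values, and $C_1\otimes C_d$ and $C_3\otimes C_d$ are nonzero at four pairs. So the conjecture holds for these four members. \qed

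\begin{remark}
For $q=2$ and $q=3$, the conjecture holds but does not always hold strongly. Indeed, one member on the non-split form has character $1$ on $T_2(F)_{0,s}$, as does the trivial representation. For $q=4$ and the torus $T_1$, we have not decided whether it holds strongly.
\end{remark}

\end{document}
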